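\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{introthm}[1]
  {\par\medskip\noindent{\bf #1.}\ \itshape\ignorespaces}
  {\par\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Vector bundles, determinants, and the Ulrich complexity of cubic sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $X=\{f=0\}$ be a smooth complex cubic hypersurface. Its Ulrich complexity is the smallest
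  rank of an Ulrich bundle on $X$, or equivalently the smallest $r$ for which $f^r$ is the
  determinant of a matrix of linear forms. For a general cubic sixfold this number was known to be
  6 or 9. We prove that it is 9, as Kim and Schreyer expected, and we deduce the same value for a
  general cubic sevenfold. The obstruction to rank 6 is the Hodge index theorem, applied to the
  variety swept out by the zeros of the sections of the bundle. We also construct smooth cubic
  sixfolds of Ulrich complexity 6, so that the generality assumption cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}

It has been known since the nineteenth century that the equation of a smooth cubic surface is the
determinant of a $3\times3$ matrix of linear forms. In higher dimension only a power of the equation
can be written as a linear determinant, and such expressions correspond to Ulrich bundles on the
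hypersurface. Some power always works \cite{BH89}. The smallest one is known for all smooth
quadrics, but for cubics it has been found only in low dimension.

Let $X\subset\PP^{n+1}$ be a smooth complex cubic of dimension $n$. We write $\uc(X)$ for its
\emph{Ulrich complexity} \cite{BES17}, the smallest rank of a nonzero Ulrich bundle on $X$. Iliev
and Manivel \cite{IM14,Man19} used the $E_6$-invariant Cartan cubic to show that $\uc(X)\le9$ when
$X$ is general and $n\le7$. Our main result says that their bundles have minimal rank in dimension
six.

\begin{introthm}{Theorem \ref{thm:main}}
  A general cubic sixfold has Ulrich complexity $9$.
\end{introthm}

Kim and Schreyer \cite[Section 2]{KS20} expected the value 9 for very general cubics of dimension 4
to 7. In dimension 4 the expectation fails, since Faenzi and Kim \cite{FK22} found a bundle of rank
6 on every smooth cubic fourfold. In dimensions 6 and 7, the lower bounds of Lopez, Raychaudhury and
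Takahashi \cite{LRT26} and the divisibility theorem of Dhillon, Ramanathan and Visscher \cite{DRV26}
leave the two values 6 and 9. We exclude the first by showing that the degrees of the Chern classes
would not form a log-concave sequence. The same computation settles dimension seven.

\begin{introthm}{Corollary \ref{cor:seven}}
  A smooth cubic of dimension at least $7$ has Ulrich complexity at least $9$. Equality holds for a
  general cubic sevenfold.
\end{introthm}

On a sixfold with extra Hodge classes, the Chern numbers of a bundle can change enough to restore
log-concavity. Such bundles do occur.

\begin{introthm}{Theorem \ref{thm:special}}
  There exist smooth cubic sixfolds of Ulrich complexity $6$.
\end{introthm}

We also show that a general cubic eightfold has no Ulrich bundle of rank 9, a point left open in
\cite{KS20}. We do not determine its Ulrich complexity, nor do we classify the sixfolds of
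complexity 6.

\section{Preliminaries: Cubics and Determinants}

\subsection{Ulrich bundles: basic facts}

We work over $\CC$. Let $i:X\hookrightarrow\PP^{n+1}$ be a smooth cubic with equation $f$, and let
$H$ be its hyperplane class, so that $\int_XH^n=3$. We call a cubic form \emph{smooth} if its
partial derivatives vanish together only at the origin.

A vector bundle $E$ on $X$ is \emph{Ulrich} if $H^j(X,E(-k))=0$ for all $j$ and all $1\le k\le n$
\cite{ES03}. We will use the following characterization.

\begin{prop}[{\cite[Proposition 2.1, Theorem 2.3]{Bea18}}] \label{prop:det}
  A vector bundle $E$ of rank $r$ on $X$ is Ulrich if and only if it has a resolution
  \begin{equation} \label{eq:res}
    0\to\OO_{\PP^{n+1}}(-1)^{3r}\xrightarrow{\ A\ }\OO_{\PP^{n+1}}^{3r}\to i_*E\to0.
  \end{equation}
  Such a bundle exists if and only if $f^r=\det A$ for some $3r\times3r$ matrix $A$ of linear forms.
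\end{prop}

In particular $E$ is globally generated and $h^0(E)=3r$. Restricting \eqref{eq:res} to a linear
subspace shows that $E$ remains Ulrich on every smooth linear section of $X$.

\subsection{Background: the Pfaffian cubic and the Cartan cubic} \label{sec:jordan}

The Ulrich complexity of a general cubic of dimension $n\le4$ is as follows:
\begin{itemize}
\item for $n=1,2$ it is 1, and for $n=3$ it is 2 \cite{Bea00};
\item for $n=4$ it is 6 \cite{KS20,FK22}, although it drops to 2 on smooth Pfaffian cubics.
\end{itemize}

The basic examples come from Jordan algebras; see \cite{Jac68,Zak93} for the facts recalled here.
For $a=4$ or $8$, let $J$ be the complexified Jordan algebra of Hermitian $3\times3$ matrices over
the quaternions or the octonions respectively. It has dimension $3a+3$ and carries forms $T,S,N$ of
degrees $1,2,3$ such that, for $x\in J$ and $z\in\CC$,
\begin{equation} \label{eq:jordan}
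  \begin{gathered}
    N(z\cdot1+x)=z^3+T(x)z^2+S(x)z+N(x),\\
    x^3-T(x)x^2+S(x)x-N(x)\cdot1=0.
  \end{gathered}
\end{equation}
The bilinear form $T(xy)$ is nondegenerate, $T(1)=3$, and $2S(x)=T(x)^2-T(x^2)$. The gradient of $N$
with respect to this bilinear form is
\begin{equation*}
  x^{\#}=x^2-T(x)x+S(x)\cdot1.
\end{equation*}
The locus $\{x^{\#}=0\}\subset\PP(J)$ is a Severi variety. It is irreducible of dimension $2a$ and
spans $\PP(J)$.

When $a=4$, the form $N$ is the Pfaffian of a generic skew-symmetric $6\times6$ matrix, so the
smooth linear sections of $\{N=0\}$ carry Ulrich bundles of rank 2. When $a=8$, the hypersurface
$\{N=0\}\subset\PP^{26}$ is the \emph{Cartan cubic}.

\begin{thm}[{\cite[Proposition 2.2]{IM14}, \cite[Proposition 2.2, Corollary 2.3]{Man19}}]
  \label{thm:cartan}
  A smooth linear section of the Cartan cubic of dimension at most $8$ carries an Ulrich bundle of
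  rank $9$. A general cubic of dimension at most $7$ is such a section.
\end{thm}

\subsection{General and special cubics} \label{sec:general}

By the Lefschetz theorems, $H^{2k}(X,\QQ)=\QQ H^k$ for $2k\ne n$, and $H^{2k}(X,\ZZ)=\ZZ H^k$ for
$2k<n$. If $n$ is even, then
\begin{equation*}
  H^n(X,\QQ)=\QQ H^{n/2}\oplus P,
\end{equation*}
where the space $P$ of \emph{primitive} classes is annihilated by $H$. If $n$ is odd, we set $P=0$.
In both cases $P$ is the kernel of $i_*$ on the rational cohomology of even degree.

\begin{dfn}
  The cubic $X$ is \emph{special} if $P$ contains a nonzero Hodge class.
\end{dfn}

By the Noether--Lefschetz theorem \cite{Del73}, for $n\ge4$ the special cubics lie in a countable
union of proper closed subsets of the space of all cubics. The next lemma lets us pass from very
general to general cubics.

\begin{lem} \label{lem:open}
  Fix $n$ and $r$. If a very general cubic of dimension $n$ has no Ulrich bundle of rank $r$, then
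  the same holds on a nonempty Zariski open set of cubics.
\end{lem}

\begin{proof}
  By Proposition \ref{prop:det}, the smooth forms which admit such a bundle are those in the image
  of the variety $\{(f,A):f^r=\det A\}$. They form a constructible set. If it were dense, it would
  contain a nonempty open set, and hence a very general cubic.
\end{proof}

\section{A First Look at the Chern Classes}

Throughout this section, $E$ is an Ulrich bundle of rank $r\ge1$ on a smooth cubic $X$ of dimension
$n\ge5$, and $F=E(-1)$. Chern classes are taken in cohomology.

\subsection{The total Chern class}

The following computation is standard when $X$ is not special; compare \cite{KS20,LRT26}. We include
it because we need to keep track of the primitive part.

\begin{prop} \label{prop:chern}
  There is a Hodge class $\gamma\in P$ such that
  \begin{equation} \label{eq:chern}
    c(F)=\exp\Bigl(\frac r3H^2-\frac r2H^4+\frac{7r}3H^6-\frac{809r}{36}H^8+\cdots\Bigr)
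    +\gamma+\frac12\gamma^2,
  \end{equation}
  where the omitted terms are multiples of higher even powers of $H$.
\end{prop}

\begin{proof}
  Let $h$ be the hyperplane class of $\PP^{n+1}$. The resolution \eqref{eq:res} and the
  Grothendieck--Riemann--Roch theorem give
  \begin{equation*}
    i_*\Bigl(\ch(E)\cdot\frac{1-e^{-3H}}{3H}\Bigr)=3r(1-e^{-h}).
  \end{equation*}
  Since $i_*1=3h$, the class $3r/(1+e^{-H}+e^{-2H})$ satisfies the same equation as $\ch(E)$. The
  factor $(1-e^{-3H})/3H$ is invertible and acts as the identity on $P$. Hence the two classes
  differ by some $\delta\in P$, which is a Hodge class. Multiplying by $e^{-H}$, we find
  \begin{equation*}
    \ch(F)=\frac{3r}{1+2\cosh H}+\delta
    =r\Bigl(1-\frac{H^2}3+\frac{H^4}{12}-\frac{7H^6}{360}+\frac{809H^8}{181440}-\cdots\Bigr)+\delta.
  \end{equation*}
  Now apply the identity $\log c(F)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k(F)$. The powers of $H$ give
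  the series in \eqref{eq:chern}, and $\delta$ contributes a rational multiple $\gamma$ of itself.
  The formula follows because $H\gamma=0$ and $\gamma^3=0$.
\end{proof}

We recover the known restrictions on the rank \cite{KS20,LRT26,DRV26}.

\begin{cor} \label{cor:three}
  The rank $r$ is divisible by $3$, and $r\ge6$.
\end{cor}

\begin{proof}
  We have $c_2(F)=\frac r3H^2$ and $H^4(X,\ZZ)=\ZZ H^2$, so 3 divides $r$. Moreover
  $c_4(F)\cdot H=\frac{r(r-9)}{18}H^5$. This is nonzero for $r=3$, whereas the fourth Chern class of
  a bundle of rank 3 vanishes.
\end{proof}

\subsection{The degrees in rank six}

For $0\le k\le n$, we consider the integers
\begin{equation*}
  d_k=\int_Xc_k(E)\,H^{n-k}.
\end{equation*}
They are computed from \eqref{eq:chern} and the formula
\begin{equation} \label{eq:twist}
  c_k(E)=\sum_{j=0}^k\binom{r-j}{k-j}c_j(F)H^{k-j}\qquad(k\le r).
\end{equation}

\begin{lem} \label{lem:degrees}
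  Suppose that $n=r=6$. Then $\gamma=c_3(F)$, and
  \begin{equation*}
    d_4=78,\qquad d_5=36,\qquad d_6=34+\frac12\int_X\gamma^2.
  \end{equation*}
\end{lem}

\begin{proof}
  Expanding $\exp(2H^2-3H^4+14H^6)$, we get
  \begin{equation*}
    c(F)=1+2H^2+\gamma-H^4+\Bigl(\frac{28}3H^6+\frac12\gamma^2\Bigr).
  \end{equation*}
  Since $H\gamma=0$, formula \eqref{eq:twist} gives
  \begin{align*}
    c_4(E)&=(15+6\cdot2-1)H^4=26H^4,\\
    c_5(E)&=(6+4\cdot2-2)H^5=12H^5,\\
    c_6(E)&=\Bigl(1+2-1+\frac{28}3\Bigr)H^6+\frac12\gamma^2=\frac{34}3H^6+\frac12\gamma^2.
  \end{align*}
  It remains to use $\int_XH^6=3$.
\end{proof}

\section{The Ulrich Complexity of the General Sixfold}

When $\gamma=0$, the numbers of Lemma \ref{lem:degrees} are positive integers, so neither their sign
nor their integrality gives an obstruction. We will prove Theorem \ref{thm:main} by comparing them
with one another.

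\subsection{The bidegrees of the incidence variety $W$}

Let $E$ be an Ulrich bundle of rank $r$ on a smooth cubic $X$ of dimension $n$. Let $\PP^{3r-1}$ be
the space of lines in $H^0(X,E)$, with hyperplane class $\xi$, and set
\begin{equation*}
  W=\{(x,[s]):s(x)=0\}\subset X\times\PP^{3r-1}.
\end{equation*}
We recall the Khovanskii--Teissier form of the Hodge index theorem \cite[Theorem 1.6.1 and Example
1.6.4]{Laz04}: if $\alpha$ and $\beta$ are nef classes on an irreducible projective variety of
dimension $m$, then the numbers $s_j=\int\alpha^j\beta^{m-j}$ are nonnegative and satisfy
$s_j^2\ge s_{j-1}s_{j+1}$ for $0<j<m$.

\begin{prop} \label{prop:logconcave}
  We have $d_k\ge0$ for $0\le k\le n$, and
  \begin{equation*}
    d_k^2\ge d_{k-1}d_{k+1}\qquad\text{for }0<k<n.
  \end{equation*}
\end{prop}

\begin{proof}
  Since $E$ is globally generated, $W$ is a $\PP^{2r-1}$-bundle over $X$. It is therefore smooth and
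  irreducible, of dimension $n+2r-1$. It is also the zero scheme of the tautological section of
  $E\boxtimes\OO(1)$, and it has the expected codimension $r$. Its class is thus
  \begin{equation*}
    [W]=c_r(E\boxtimes\OO(1))=\sum_{j=0}^rc_j(E)\,\xi^{r-j}.
  \end{equation*}
  It follows that
  \begin{equation*}
    \int_WH^{n-k}\,\xi^{2r-1+k}=\int_Xc_k(E)H^{n-k}=d_k.
  \end{equation*}
  Both $H$ and $\xi$ are nef on $W$, so the inequalities recalled above apply.
\end{proof}

\begin{rmk}
  The log-concavity of the degrees of Chern classes is not new. Ross and Toma prove it for nef
  bundles, and more generally for derived Schur classes \cite[Section 7]{RT23}. We need only the
  globally generated case, which has the short proof above.
\end{rmk}

\subsection{The obstruction in rank six}

\begin{prop} \label{prop:six}
  Let $E$ be an Ulrich bundle of rank $6$ on a smooth cubic sixfold $X$. Then $\gamma=c_3(E(-1))$ is
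  a primitive Hodge class with
  \begin{equation*}
    -68\le\int_X\gamma^2\le-36.
  \end{equation*}
  In particular $\gamma\ne0$, and $X$ is special.
\end{prop}

\begin{proof}
  By Lemma \ref{lem:degrees} and Proposition \ref{prop:logconcave},
  \begin{equation*}
    0\le d_6\le\frac{d_5^2}{d_4}=\frac{1296}{78}<17.
  \end{equation*}
  So the integer $d_6$ lies between 0 and 16, and $\int_X\gamma^2=2(d_6-34)$.
\end{proof}

\begin{rmk}
  The case $\gamma=0$ can be pictured on a surface. A general section of $E$ would vanish at 34
  points, so $W\to\PP^{17}$ would be generically finite of degree 34. The preimage of a general
  plane would be a smooth irreducible surface on which $H^2=78$, $H\xi=36$ and $\xi^2=34$. These
  classes would span a positive definite lattice of rank two, which the Hodge index theorem forbids.
\end{rmk}

\subsection{End of the proof and cubics of higher dimension}

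\begin{thm} \label{thm:main}
  A general cubic sixfold has Ulrich complexity $9$.
\end{thm}

\begin{proof}
  By Corollary \ref{cor:three}, an Ulrich bundle of rank less than 9 on a smooth cubic sixfold has
  rank 6. By Proposition \ref{prop:six}, only special sixfolds can carry such a bundle. A very
  general sixfold is not special, so Lemma \ref{lem:open} shows that $\uc(X)\ge9$ for general $X$.
  The reverse inequality is Theorem \ref{thm:cartan}.
\end{proof}

\begin{cor} \label{cor:seven}
  A smooth cubic of dimension at least $7$ has Ulrich complexity at least $9$. Equality holds for a
  general cubic sevenfold.
\end{cor}

\begin{proof}
  Again we need only exclude rank 6. Let $E$ be an Ulrich bundle of rank 6 on a smooth cubic of
  dimension $n\ge7$. There are no primitive classes of degree 6, so \eqref{eq:chern} gives
  $c_3(E(-1))=0$. The restriction of $E$ to a smooth linear section of dimension 6 then contradicts
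  Proposition \ref{prop:six}. The second assertion follows from Theorem \ref{thm:cartan}.
\end{proof}

These results can be restated in terms of determinants.

\begin{cor}
  Let $f$ be a general cubic form in $8$ or $9$ variables. Then $f^9$ is the determinant of a
  $27\times27$ matrix of linear forms, and no smaller positive power of $f$ is the determinant of a
  matrix of linear forms.
\end{cor}

For eightfolds, the nonnegativity of the last degree already gives more. This is the argument that
\cite[Proposition 5.6]{DRV26} uses for ninefolds.

\begin{prop}
  A smooth cubic eightfold with an Ulrich bundle of rank $9$ is special. A general cubic eightfold
  has Ulrich complexity at least $18$.
\end{prop}

\begin{proof}
  If $n=8$, $r=9$ and $\gamma=0$, then \eqref{eq:chern} reads $c(F)=1+3H^2+12H^6-146H^8$. By
  \eqref{eq:twist},
  \begin{equation*}
    d_8=3\,(9+7\cdot3+3\cdot12-146)=-240,
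  \end{equation*}
  contrary to Proposition \ref{prop:logconcave}. On a very general cubic eightfold, the rank of
  every Ulrich bundle is divisible by 9 \cite[Corollary 3.5(ii)]{DRV26}, so it is at least 18. We
  conclude by applying Lemma \ref{lem:open} to each $r<18$.
\end{proof}

\begin{rmk}
  For a smooth hypersurface of dimension $n$ and degree at least 2, the conjecture of Buchweitz,
  Greuel and Schreyer \cite{BGS87} predicts $\uc(X)\ge2^{\lfloor(n-1)/2\rfloor}$. Ravindra and
  Tripathi \cite{RT19} propose the bound $2^{\lfloor(n+1)/2\rfloor}$ for general hypersurfaces of
  large degree. Corollary \ref{cor:seven} gives the first bound for cubic sevenfolds, and Theorem
  \ref{thm:main} shows that general cubic sixfolds satisfy the second.

  The earlier methods stop just short of these cases. The bound of \cite{LRT26} rests on the
  vanishing of Chern classes above the rank, which imposes no condition when $r=n=6$. The
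  obstruction of \cite{DRV26} comes from $K$-theory, and by \cite[Theorem 5.3]{DRV26} the Chern
  character required in rank 6 on a cubic sevenfold is that of an integral topological class.
\end{rmk}

\section{The Geometry of Some Special Cubics}

We now construct sixfolds which carry the bundles allowed by Proposition \ref{prop:six}. They are
cyclic triple covers of $\PP^6$. We fix a primitive cube root of unity $\omega$.

\subsection{Cube roots of cubic forms}

\begin{dfn}
  A \emph{cube root of size $m$} of a cubic form $f(x)$ is an $m\times m$ matrix $M(x)$ of linear
  forms such that $M^3=f\cdot I$.
\end{dfn}

Cube roots are the representations of the generalized Clifford algebra of $f$. The first lemma below
is the correspondence of Van den Bergh \cite{VdB87}. The second is a version of the tensor product
of Childs \cite{Chi78} and of Backelin and Herzog \cite{BH89}.

\begin{lem} \label{lem:root}
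  Let $f(x)$ be a smooth cubic form in at least two variables, and let $z$ be a new variable. Then
  $f$ has a cube root of size $3r$ if and only if the smooth cubic $\{z^3+f(x)=0\}$ carries an
  Ulrich bundle of rank $r$.
\end{lem}

\begin{proof}
  Put $g=z^3+f$. If $M$ is a cube root, then $(zI+M)(z^2I-zM+M^2)=gI$. So $\det(zI+M)$ divides a
  power of the irreducible form $g$. It is monic of degree $3r$ in $z$, hence equal to $g^r$, and
  Proposition \ref{prop:det} applies.

  Conversely, let $A$ be the matrix of \eqref{eq:res}. The point $\{x=0\}$ is not on the cubic, so
  the coefficient of $z$ in $A$ is invertible, and we may assume that $A=zI+M(x)$. The graded module
  $\bigoplus_kH^0(E(k))$ is the cokernel of $A$. This is a free $\CC[x]$-module of rank $3r$ on
  which $z$ acts as $-M$. It is annihilated by $g$, so $M^3=fI$.
\end{proof}

\begin{lem} \label{lem:sum}
  Let $f(x)$ and $f'(y)$ be cubic forms in disjoint sets of variables, with cube roots of sizes $m$
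  and $m'$. If $w$ is a new variable, then $f(x)+f'(y)+w^3$ has a cube root of size $3mm'$.
\end{lem}

\begin{proof}
  Let $M$ and $M'$ be the two cube roots. Consider the matrices of size $3m'$
  \begin{equation*}
    B=\begin{pmatrix}0&wI+M'&0\\0&0&wI+\omega M'\\wI+\omega^2M'&0&0\end{pmatrix},\qquad
    \Omega=\begin{pmatrix}I&0&0\\0&\omega I&0\\0&0&\omega^2I\end{pmatrix}.
  \end{equation*}
  The three nonzero blocks of $B$ commute, so $B^3=(w^3+f')I$. Also $\Omega^3=I$ and
  $B\Omega=\omega\,\Omega B$. Hence $U=B\otimes I_m$ and $V=\Omega\otimes M$ satisfy $UV=\omega VU$.
  Since $1+\omega+\omega^2=0$, the mixed terms of $(U+V)^3$ cancel, and
  \begin{equation*}
    (U+V)^3=U^3+V^3=(w^3+f'+f)I. \qedhere
  \end{equation*}
\end{proof}

\subsection{Isotropic subspaces of a Jordan algebra}

We return to the algebra $J$ of Section \ref{sec:jordan}, with $a=4$ or $8$.

\begin{prop} \label{prop:isotropic}
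  There is a subspace $\Lambda\subset J$ of dimension $a+1$ on which $T$ and $S$ vanish identically
  and $N$ restricts to a smooth cubic form.
\end{prop}

\begin{proof}
  Let $J_0=\ker T$ be the orthogonal complement of $1$. As $T(1)\neq0$, the form
  $S(x)=-\frac12T(x^2)$ is nondegenerate on $J_0$. It defines a smooth quadric $Q\subset\PP(J_0)$ of
  dimension $3a$. Let $D\subset Q$ be the subscheme defined by $N$, and let
  \begin{equation*}
    \Sigma=\{x^{\#}=0\}\cap\PP(J_0).
  \end{equation*}
  This is a hyperplane section of the Severi variety, so $\dim\Sigma=2a-1$.

  We claim that $D$ is a smooth divisor of $Q$ away from $\Sigma$. Let $[x]\in D$. Then $x^{\#}=x^2$
  lies in $J_0$, and $x^3=0$ by \eqref{eq:jordan}. The gradients of $S|_{J_0}$ and $N|_{J_0}$ at $x$
  are $-x$ and $x^2$. If they are dependent, then $x^2=\lambda x$ for some $\lambda\in\CC$, and
  $0=x^3=\lambda^2x$. Thus $\lambda=0$ and $x^{\#}=0$, which proves the claim.

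  The quadric $Q$ contains linear spaces of dimension $a$, and it is homogeneous under the special
  orthogonal group of $S|_{J_0}$. Since $a+(2a-1)<3a$, Kleiman's transversality theorem \cite{Kle74}
  shows that a general translate $\PP(\Lambda)$ of such a linear space misses $\Sigma$ and meets
  $D\setminus\Sigma$ transversally. Therefore $D\cap\PP(\Lambda)$ is a smooth cubic hypersurface of
  $\PP(\Lambda)$.
\end{proof}

\begin{cor} \label{cor:roots}
  There is a smooth cubic form in $5$ variables with a cube root of size $6$, and a smooth cubic
  form in $9$ variables with a cube root of size $27$.
\end{cor}

\begin{proof}
  Let $f=N|_{\Lambda}$. By \eqref{eq:jordan}, the restriction of $N$ to $\CC\cdot1\oplus\Lambda$ is
  $z^3+f(x)$. So the smooth cubic $\{z^3+f=0\}$, of dimension $a$, is a linear section of $\{N=0\}$.
  It carries an Ulrich bundle of rank 2 if $a=4$, and one of rank 9 if $a=8$, by Theorem
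  \ref{thm:cartan}. Now apply Lemma \ref{lem:root}.
\end{proof}

\subsection{Sixfolds of complexity six}

\begin{thm} \label{thm:special}
  There exist smooth cubic sixfolds of Ulrich complexity $6$.
\end{thm}

\begin{proof}
  Let $f(x_1,\dots,x_5)$ be a smooth form with a cube root of size 6. The form $v^3$ has a cube root
  of size 1. By Lemma \ref{lem:sum}, $f+v^3+w^3$ has a cube root of size 18. A sum of smooth forms
  in disjoint sets of variables is smooth, so
  \begin{equation*}
    X=\{f(x_1,\dots,x_5)+v^3+w^3+z^3=0\}\subset\PP^7
  \end{equation*}
  is a smooth cubic sixfold. It carries an Ulrich bundle of rank 6 by Lemma \ref{lem:root}, and none
  of smaller rank by Corollary \ref{cor:three}.
\end{proof}

Combining this with Corollaries \ref{cor:three} and \ref{cor:seven}, and with the eightfold in the
proof of Corollary \ref{cor:roots}, we find the smallest possible complexity in three consecutive
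dimensions.

\begin{cor}
  The minimum of $\uc(X)$ over all smooth cubics $X$ of dimension $n$ is $6$ for $n=6$, and $9$ for
  $n=7$ and $n=8$.
\end{cor}

The octonionic cube root also gives bundles of small rank in high dimension. For comparison,
starting from $v^3$ alone, Lemmas \ref{lem:root} and \ref{lem:sum} produce the classical bundles of
rank $3^{5k-1}$ on the Fermat cubic of dimension $10k$.

\begin{cor}
  For every $k\ge1$, there is a smooth cubic of dimension $10k$ with an Ulrich bundle of rank
  $3^{4k-1}$.
\end{cor}

\begin{proof}
  Start from $v^3$ and apply Lemma \ref{lem:sum} $k$ times, each time with a new copy of the form in
  9 variables of Corollary \ref{cor:roots}. Each step adds 10 variables and multiplies the size by
  81. We obtain a smooth form in $10k+1$ variables with a cube root of size $3^{4k}$, and Lemma
  \ref{lem:root} gives the bundle.
\end{proof}

\end{document}
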